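\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\saw}[1]{\left(\!\!\left(#1\right)\!\!\right)}
\allowdisplaybreaks

\begin{document}

\title{Maximal quantum sets for mock modular forms arising from torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
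In 2016, Folsom, Garthwaite, Kang, Swisher and Treneer studied the quantum modularity of 43 mock modular forms built from eta-theta functions and Zwegers' $\mu$-function. We prove that $\mu$ gives a quantum modular form at every pair of nonzero torsion points. We determine all real numbers at which the radial limit exists and, when the shadow is nonzero, the largest mock and quantum modular groups. The quantum set always has density at least $1/6$. For nonzero shadow its density is at least $1/2-o(1)$ as the level grows, and both constants are sharp. As a corollary, we find the exact quantum sets of the 43 original forms.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

A basic building block for mock theta functions is Zwegers' function \cite{Zw}
\[
\mu(u,v;\tau):=\frac{e(u/2)}{\vartheta(v;\tau)}\sum_{n\in\Z}\frac{(-1)^ne(nv)q^{n(n+1)/2}}{1-e(u)q^n},
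\]
where $\tau$ lies in the upper half-plane $\H$, $e(u):=e^{2\pi iu}$, $q^t:=e(t\tau)$, and
\[
\vartheta(v;\tau):=-iq^{\frac18}e(-v/2)\prod_{n\geq1}(1-q^n)(1-e(v)q^{n-1})(1-e(-v)q^n).
\]
When $u$ and $v$ are torsion points, $\mu$ is essentially a mock modular form of weight $1/2$. Some mock modular forms are also \emph{quantum modular forms} in the sense of Zagier \cite{Za}: they have values on a set of rationals, called a \emph{quantum set}, and these values are modular up to an error which extends analytically to $\R$ minus a point.

Starting from Lemke Oliver's eta-theta functions \cite{LO}, Folsom, Garthwaite, Kang, Swisher and Treneer \cite{FGKST} built 43 mock modular forms $V_{mn}$ from $\mu$, on congruence subgroups $A_{mn}$. Their Theorem 1.2 asserts that these are quantum modular on sets $S_{mn}$ of fractions with odd numerator. The groups in that theorem are generated by two parabolic matrices, and all but one have infinite index in $\SL_2(\Z)$. Arnold-Roksandich, Diaz, Ellefsen and Swisher \cite{ADES} extended the row $n=1$ to an infinite family with $v=\tau/2$ and $u\in\Q\tau+\frac12\Z$. In both papers, the quantum sets are chosen so that a $q$-hypergeometric series terminates.

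In another direction, Choi, Lim and Rhoades \cite{CLR} obtained quantum modular forms from general mock modular forms by first subtracting a modular form which depends on the rational point. Bringmann and Rolen \cite{BR1} made this explicit for the universal mock theta function $g_2$. Without such a subtraction, a mock modular form need not have a single radial limit (see the remark in Section \ref{sec_set}).

Here we treat all pairs of torsion points, we subtract nothing, and we find the optimal sets and groups. To state the results, call a pair of row vectors $r,s\in\Q^2\setminus\Z^2$ \emph{admissible}. Its \emph{level} $N$ is the least common denominator of the entries, and we always write $w:=r-s$. Orders and congruences of vectors are taken modulo $\Z^2$. With $\nu$ running over $\frac12+\Z$ and $\sgn 0:=0$, define
\begin{align*}
c_w(\nu)&:=(-1)^{\nu-\frac12}e\left(-w_2\left(\nu+\tfrac{w_1}2\right)\right),\qquad
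g_w(\tau):=\frac12\sum_\nu(\nu+w_1)c_w(\nu)q^{\frac{(\nu+w_1)^2}2},\\
V_{r,s}(\tau)&:=e\left(-\tfrac{w_1w_2}2\right)q^{-\frac{w_1^2}2}\mu(r_1\tau+r_2,s_1\tau+s_2;\tau)
+\frac i2\sum_\nu\big(\sgn\nu-\sgn(\nu+w_1)\big)c_w(\nu)q^{-\frac{(\nu+w_1)^2}2}.
\end{align*}
The last sum is finite. It vanishes if $|w_1|<\frac12$, as is the case in \cite{ADES,FGKST}. We put $\theta_w(\tau):=\overline{g_w(-\overline\tau)}$. By Lemma \ref{lem_g}, $g_w=0$ exactly when $w$ has order two, and we call the pair \emph{proper} otherwise. Next, let
\begin{align*}
\G_w&:=\{\gamma\in\SL_2(\Z) : w\gamma\equiv\pm w\},\\
A_{r,s}&:=\{\gamma\in\SL_2(\Z) : (r\gamma,s\gamma)\equiv\pm(r,s)\text{ or }\pm(s,r)\},
\end{align*}
so that $\G(N)\subseteq A_{r,s}\subseteq\G_w$. Let $\psi$ be the multiplier of Dedekind's $\eta$-function. For a proper pair and $\gamma\in\G_w$, write $w\gamma=\pm(w+\ell)$ with $\ell\in\Z^2$, and set
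\[
\varepsilon_w(\gamma):=\psi(\gamma)^{-3}\chi(w,\ell),\qquad
\chi(w,\ell):=(-1)^{\ell_1+\ell_2+\ell_1\ell_2}e\left(\tfrac{\ell_1w_2-\ell_2w_1}2\right).
\]
The mock modularity in our first theorem is due to Zwegers. The point of the theorem is that the group is exact.

\begin{theorem}\label{thm_mock}
For a proper pair $(r,s)$, the function $V_{r,s}$ is a mock modular form of weight $1/2$ with shadow $i\sqrt2\,\theta_w$. For $\gamma=\sm abcd\in A_{r,s}$, its completion satisfies
\[
\widehat V_{r,s}(\gamma\tau)=\varepsilon_w(\gamma)(c\tau+d)^{\frac12}\widehat V_{r,s}(\tau).
\]
For $\gamma\in\SL_2(\Z)\setminus A_{r,s}$, no such identity holds with any constant in place of $\varepsilon_w(\gamma)$.
\end{theorem}

The quantum sets are all governed by a single convex region of area $2/3$, namely
\[
L:=\left\{(\alpha,\beta)\in[0,1)^2 : |\alpha-\beta|<\tfrac12,\ \ |\alpha+\beta-1|+(\alpha-\beta)^2<\tfrac34\right\}.
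\]
To a reduced fraction $h/k$, where $1/0=\infty$ is allowed, attach the fractional parts
\begin{equation}\label{eq_ab}
\alpha:=\{r_1h+r_2k\},\qquad\beta:=\{s_1h+s_2k\}.
\end{equation}
Let $Q_{r,s}$ be the set of $h/k$ for which one of the following holds:
\begin{equation}\label{eq_Q}
(\alpha,\beta)\in L;\qquad(\alpha,\beta)=(\tfrac12,0)\text{ and }2s\equiv0;\qquad(\alpha,\beta)=(0,\tfrac12)\text{ and }2r\equiv0.
\end{equation}
This condition depends only on $\pm(h,k)$ modulo $N$. We define the congruence subgroup
\[
G_{r,s}:=\{\gamma\in\G_w : \gamma Q_{r,s}=Q_{r,s}\}.
\]
As usual, $(\!(t)\!):=\{t\}-\frac12$ for $t\notin\Z$, and $(\!(t)\!):=0$ for $t\in\Z$. Our main result is as follows.

\begin{theorem}\label{thm_quantum}
For every proper pair $(r,s)$, the radial limits of $V_{r,s}$ form a quantum modular form of weight $1/2$ on $Q_{r,s}\cap\Q$ for the group $G_{r,s}\supseteq A_{r,s}$. The set cannot be enlarged in $\R$, and on this set the group cannot be enlarged in $\SL_2(\Z)$. More precisely, we have the following.

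\smallskip\noindent\textnormal{(i)} If $x=h/k\in Q_{r,s}$ with $k>0$, then
\[
V_{r,s}(x):=\lim_{y\to0^+}V_{r,s}(x+iy)=i\sum_{0<\nu<2Nk}\saw{\frac{\nu+w_1}{2Nk}}c_w(\nu)\,e\left(-\frac{h(\nu+w_1)^2}{2k}\right).
\]
For every other real $x$, rational or not, $\limsup_{y\to0^+}y^{1/4}|V_{r,s}(x+iy)|>0$.

\smallskip\noindent\textnormal{(ii)} If $\gamma=\sm abcd\in\G_w$ and $x,\gamma x\in Q_{r,s}\cap\Q$, then
\[
V_{r,s}(x)-\varepsilon_w(\gamma)^{-1}(cx+d)^{-\frac12}V_{r,s}(\gamma x)=-\int_{\frac dc}^{i\infty}\frac{g_w(z)}{\sqrt{-i(z+x)}}\,dz.
\]
The right side, read as $0$ if $c=0$, is smooth on $\R$ and real analytic for $x\neq-d/c$. If $\gamma\in A_{r,s}$, the identity also holds for $x\in\H$.

\smallskip\noindent\textnormal{(iii)} If $\gamma\in\SL_2(\Z)\setminus\G_w$ and $Q_{r,s}\cap\gamma^{-1}Q_{r,s}\neq\emptyset$, then for every $\epsilon\in\C$ and every open interval $J$, the function $V_{r,s}(x)-\epsilon(cx+d)^{-1/2}V_{r,s}(\gamma x)$ is unbounded on $J\cap Q_{r,s}\cap\gamma^{-1}Q_{r,s}\setminus\{\gamma^{-1}\infty\}$.

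\smallskip\noindent Part \textnormal{(i)} also holds for improper pairs, unless both $r$ and $s$ have order two, in which case $V_{r,s}=0$.
\end{theorem}

It is not evident from \eqref{eq_Q} that $Q_{r,s}$ is always nonempty. Let $\delta(r,s)$ be its \emph{density}, that is, the proportion of primitive vectors $(h,k)$ modulo $N$ which satisfy \eqref{eq_Q}.

\begin{theorem}\label{thm_density}
The quantum sets satisfy the following bounds.

\smallskip\noindent\textnormal{(i)} Every admissible pair has $\delta(r,s)\geq\frac16$. Equality holds for $r=-s=(\frac14,0)$.

\smallskip\noindent\textnormal{(ii)} As $N\to\infty$ through proper pairs, $\liminf\delta(r,s)=\frac12$.

\smallskip\noindent\textnormal{(iii)} We have $\delta(r,s)\to\frac23$ along any sequence of pairs in which no relation $ar+bs\equiv0$, with $(a,b)\in\Z^2\setminus\{0\}$, holds infinitely often.
\end{theorem}

\begin{remark}
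The extremal pair in \textnormal{(i)} is improper, and we have not determined the minimum of $\delta$ over proper pairs. It lies between $\frac16$ and $\frac5{12}$, the latter being the value for $r=-s=(\frac15,0)$.
\end{remark}

We now return to the eta-theta catalog.

\begin{corollary}\label{cor_catalog}
Each of the 43 forms $V_{mn}$ of \cite{FGKST} has a finite radial limit at $x\in\R$ if and only if $x$ lies in the set $Q_{mn}$ of Table \ref{tab_sets}. It is quantum modular on $Q_{mn}\cap\Q$ for the whole congruence subgroup $A_{mn}$. We have $S_{mn}=Q_{mn}\cap\Q$ only for $(m,n)=(6,1)$. For 23 pairs, $S_{mn}$ is a proper subset of $Q_{mn}\cap\Q$. For the remaining 19 pairs, $S_{mn}$ contains rationals at which $V_{mn}$ is radially unbounded.
\end{corollary}

For those 19 pairs, Theorem 1.2 of \cite{FGKST} therefore cannot be read as a statement about radial limits. The discrepancy arises in \cite[Section 4.3]{FGKST}, where a theta quotient is given the value $0$ because one factor of its product expansion vanishes.

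\medskip\noindent{\bf Example.} We have $V_{11}=-e(-\frac1{16})V_{r,s}$ with $r=(\frac14,\frac12)$ and $s=(\frac12,0)$. In \cite{FGKST}, the quantum set consists of the $h/k$ with $h$ odd, and the group is $\langle\sm1021,\sm1401\rangle$. Here we find $Q_{r,s}=\{h/k : h\not\equiv2\pmod4\}$ and $A_{r,s}=G_{r,s}=\G^0(4)$. On this set,
\[
V_{11}\left(\frac hk\right)=-\sum_{j=0}^{8k-1}\saw{\frac{4j+1}{32k}}e\left(-\frac{h(4j+1)^2}{32k}\right),
\]
so that $V_{11}(0)=\frac14$, for instance. By contrast, $\frac12\in S_{17}$, while Propositions \ref{prop_radial} and \ref{prop_order} give $|V_{17}(\frac12+iy)|\sim Cy^{-1/2}e^{\pi/(64y)}$ with $C>0$.

\medskip
Two ingredients of the proofs are known. The passage from period integrals to quantum modular forms, with values given by finite sums, goes back to Lawrence and Zagier \cite{LZ}; see also \cite{BR2,CLR}. Lower bounds for the orders of the completed $\mu$-function at cusps were given by Jennings-Shaffer \cite[Section 6]{JS} and corrected in \cite[Section 4.1]{Ag}, and the sufficiency of $(\alpha,\beta)\in L$ rests on a bound of that kind. Beyond these, we need the exact orders, an argument at irrational points, the converse statements for the groups, and the density bounds.

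\section{Preliminaries for Theorems \ref{thm_mock} and \ref{thm_quantum}}

In this section we recall the completion of $\mu$ and some properties of period integrals. Throughout, $y$ denotes the imaginary part of $\tau$. Square roots are principal, and $(cx+d)^{1/2}$ for real $x$ is the boundary value from $\H$.

\subsection{Work of Zwegers on the $\mu$-function}
Zwegers sets $\widehat\mu(u,v;\tau):=\mu(u,v;\tau)+\frac i2R(u-v;\tau)$, where
\[
R(u;\tau):=\sum_\nu\left(\sgn\nu-\operatorname{erf}\left(\left(\nu+\tfrac{\operatorname{Im}u}y\right)\sqrt{2\pi y}\right)\right)(-1)^{\nu-\frac12}q^{-\frac{\nu^2}2}e(-\nu u).
\]

\begin{lemma}[Zwegers, Proposition 1.4 and Theorem 1.11 of \cite{Zw}]\label{lem_zw}
Let $k,l,m,n\in\Z$ and $\gamma=\sm abcd\in\SL_2(\Z)$. Away from the poles, we have
\begin{enumerate}
\item $\widehat\mu(u+k\tau+l,v+m\tau+n)=(-1)^{k+l+m+n}q^{(k-m)^2/2}e((k-m)(u-v))\widehat\mu(u,v)$,
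\item $\widehat\mu\left(\frac u{c\tau+d},\frac v{c\tau+d};\gamma\tau\right)=\psi(\gamma)^{-3}(c\tau+d)^{1/2}e\left(-\frac{c(u-v)^2}{2(c\tau+d)}\right)\widehat\mu(u,v;\tau)$,
\item $\widehat\mu(-u,-v)=\widehat\mu(v,u)=\widehat\mu(u,v)$,
\item $\widehat\mu(u+z,v+z)-\widehat\mu(u,v)=\dfrac{i\eta^3\,\vartheta(u+v+z)\vartheta(z)}{\vartheta(u)\vartheta(v)\vartheta(u+z)\vartheta(v+z)}$.
\end{enumerate}
\end{lemma}

\subsection{Period integrals and mock modular forms}\label{sec_period}
Let $f$ be a cusp form of weight $3/2$, with a unitary multiplier, on a subgroup $\G$ of finite index in $\SL_2(\Z)$. We write $(f|\gamma)(\tau):=(c\tau+d)^{-3/2}f(\gamma\tau)$, and use the exponent $-1/2$ for functions of weight $1/2$. For $p\in\overline\H:=\H\cup\R$, put
\begin{equation}\label{eq_I}
I_f(p;\tau):=\int_{-\overline p}^{i\infty}\frac{\overline{f(-\overline z)}}{\sqrt{-i(z+\tau)}}\,dz=i\int_0^\infty\frac{\overline{f(p+it)}}{\sqrt{t-i(\tau-\overline p)}}\,dt.
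\end{equation}
Let $I_f(\infty;\tau):=0$, and let $f^*(\tau):=I_f(\tau;\tau)$ for $\tau\in\H\cup\Q$.

\begin{lemma}\label{lem_I}
The following hold.
\begin{enumerate}
\item The function $I_f$ is continuous on $\overline\H\times\overline\H$ away from the points $p=\tau\in\R$. It is antiholomorphic in $p\in\H$, with $\partial_{\overline p}I_f=\overline{f(p)}/\sqrt{-i(\tau-\overline p)}$.
\item For $p\in\Q$, the function $I_f(p;\cdot)$ is smooth on $\R$ and real analytic away from $p$.
\item If $\tau\to x\in\Q$ in the cone $|\operatorname{Re}\tau-x|\leq y$, then $f^*(\tau)\to f^*(x)$. As $y\to\infty$, $f^*(\tau)$ decays exponentially.
\item For $\gamma\in\SL_2(\Z)$ and $\tau\in\H\cup\Q$ with $\gamma\tau\neq\infty$, we have
\begin{equation}\label{eq_cocycle}
(f^*|\gamma)(\tau)=(f|\gamma)^*(\tau)-I_{f|\gamma}(\gamma^{-1}\infty;\tau).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For some $C>0$ we have $f(\tau)\ll y^{-3/4}e^{-Cy}$ on $\H$. In a cone at a rational point we also have $f(\tau)\ll e^{-C'/y}$ for some $C'>0$. Parts (1)--(3) follow from \eqref{eq_I} by dominated convergence. For (4), write
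\[
I_f(p;\tau)=-\int_p^{i\infty}\overline{f(z)}\,(-i(\tau-\overline z))^{-\frac12}\,d\overline z,
\]
and substitute $z\mapsto\gamma z$ in $f^*(\gamma\tau)$. We use $\gamma\tau-\gamma\overline z=(\tau-\overline z)/((c\tau+d)(c\overline z+d))$; the branches of the square roots match because they do at $z=\tau$. This expresses $(f^*|\gamma)(\tau)$ as the corresponding integral of $f|\gamma$ from $\tau$ to $\gamma^{-1}\infty$, which is \eqref{eq_cocycle} on $\H$. Part (3) extends it to $\Q$.
\end{proof}

By a \emph{mock modular form} on $\G$ we mean a holomorphic function $F$ on $\H$, together with a cusp form $f$ as above, subject to two conditions. First, $\widehat F:=F+f^*$ transforms under $\G$ with weight $1/2$ and a unitary multiplier. Second, for each $\gamma\in\SL_2(\Z)$, the holomorphic function
\begin{equation}\label{eq_Fgamma}
F_\gamma:=\widehat F|\gamma-(f|\gamma)^*=F|\gamma-I_{f|\gamma}(\gamma^{-1}\infty;\cdot)
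\end{equation}
is a Laurent series in a fractional power of $q$ with finitely many negative exponents. Since
\begin{equation}\label{eq_dbar}
\partial_{\overline\tau}\widehat F=\overline{f(\tau)}/\sqrt{2y},
\end{equation}
the completion $\widehat F$ determines both $f$ and $F$. It is a harmonic Maass form in the sense of Bruinier and Funke \cite{BF}, and its shadow is $2iy^{1/2}\overline{\partial_{\overline\tau}\widehat F}=i\sqrt2f$.

\section{Torsion points and mock modular forms}

We define
\[
\widehat V_{r,s}(\tau):=e\left(-\tfrac{w_1w_2}2\right)q^{-\frac{w_1^2}2}\widehat\mu(r_1\tau+r_2,s_1\tau+s_2;\tau).
\]
Termwise integration gives
\begin{equation}\label{eq_star}
\theta_w^*(\tau)=\frac i2\sum_\nu\sgn(\nu+w_1)\operatorname{erfc}\left(|\nu+w_1|\sqrt{2\pi y}\right)c_w(\nu)q^{-\frac{(\nu+w_1)^2}2}.
\end{equation}
Comparing with the definition of $R$, we see that $\widehat V_{r,s}=V_{r,s}+\theta_w^*$.

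\begin{lemma}\label{lem_trans}
For $\gamma\in\SL_2(\Z)$ and $\ell,\ell'\in\Z^2$, we have
\begin{gather}
\widehat V_{r,s}|\gamma=\psi(\gamma)^{-3}\widehat V_{r\gamma,s\gamma},\qquad
\theta_w|\gamma=\psi(\gamma)^3\theta_{w\gamma},\qquad
(V_{r,s})_\gamma=\psi(\gamma)^{-3}V_{r\gamma,s\gamma},\label{eq_mod}\\
\widehat V_{r+\ell,s+\ell'}=\chi(w,\ell-\ell')\widehat V_{r,s},\qquad
\widehat V_{-r,-s}=\widehat V_{s,r}=\widehat V_{r,s}.\label{eq_ell}
\end{gather}
The relations \eqref{eq_ell} also hold for $V_{r,s}$. Moreover, $g_{w+\ell}=\chi(w,\ell)g_w$ and $g_{-w}=g_w$.
\end{lemma}

\begin{proof}
Put $w':=w\gamma$ and $z:=w_1'\tau+w_2'$. Then $w_1\gamma\tau+w_2=z/(c\tau+d)$, and similarly for $r$ and $s$. The prefactor of $\widehat V_{r,s}(\gamma\tau)$ and the exponential in Lemma \ref{lem_zw}(2) multiply to
\[
e\left(-\frac{z(w_1+cz)}{2(c\tau+d)}\right)=e\left(-\frac{w_1'z}2\right),
\]
because $w_1=dw_1'-cw_2'$. This is the prefactor of $\widehat V_{r\gamma,s\gamma}(\tau)$, which proves the first identity. Applying $\partial_{\overline\tau}$ gives the second, and the third follows from \eqref{eq_Fgamma}. Parts (1) and (3) of Lemma \ref{lem_zw} give \eqref{eq_ell}, and the remaining claims follow from \eqref{eq_dbar}.
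\end{proof}

For $\gamma\in\G(2N^2)$, the vector $\ell=w\gamma-w$ lies in $2N\Z^2$, so $\chi(w,\ell)=1$. Thus $\theta_w$ is a cusp form on $\G(2N^2)$ with multiplier $\psi^3$, and $V_{r,s}$ is a mock modular form on that group.

\begin{lemma}\label{lem_g}
We have $g_w=0$ if and only if $w$ has order two. If $g_w$ and $g_{w'}$ are nonzero and proportional, then $w'\equiv\pm w$.
\end{lemma}

\begin{proof}
Up to a nonzero constant, $g_w$ equals $\sum_{n\in a+\Z}n\,e(bn)q^{n^2/2}$, where $(a,b)=(\frac12+w_1,\frac12-w_2)$. Any exponent which occurs determines $\pm a$ modulo $1$. If $2a\notin\Z$, the exponents are distinct, so $g_w\neq0$. Once the sign of $a$ is fixed, the ratio of the terms $n$ and $n+1$ determines $e(b)$.

If $2a\in\Z$, the coefficients are $2in\sin(2\pi bn)$ for $n>0$. Let $n_0\in\{1,\frac12\}$ be the least such $n$. All coefficients vanish exactly when $\sin(2\pi bn_0)=0$, that is, when $w$ has order two. Otherwise $\sin(2\pi b(n_0+1))/\sin(2\pi bn_0)$ equals $2\cos2\pi b$ or $1+2\cos2\pi b$, respectively. This determines $\pm b$ modulo $1$.
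\end{proof}

\subsection{Proof of Theorem \ref{thm_mock}}
If $w\gamma=\pm(w+\ell)$, then $\chi(w,\ell)=g_{w\gamma}/g_w$, so $\varepsilon_w$ is well defined. The transformation law on $A_{r,s}$ follows from \eqref{eq_mod} and \eqref{eq_ell}, and the shadow is given by \eqref{eq_dbar}.

Conversely, suppose that $\widehat V_{r\gamma,s\gamma}$ is a constant multiple of $\widehat V_{r,s}$. By \eqref{eq_dbar} and Lemma \ref{lem_g}, we have $w\gamma\equiv\pm w$. Hence $(r\gamma,s\gamma)\equiv\pm(r+t,s+t)$ for some $t\in\Q^2$, and $\widehat V_{r+t,s+t}$ is a multiple of $\widehat V_{r,s}$. These two functions have the same nonzero shadow, so they are equal. The zeros of $\vartheta$ are the points of $\Z\tau+\Z$, so Lemma \ref{lem_zw}(4) forces $t\equiv0$ or $t\equiv-r-s$. In both cases $\gamma\in A_{r,s}$. \qed

\section{Quantum sets}

We first reduce the existence of radial limits to a question about orders at cusps. We then compute these orders for $V_{r,s}$, and finally estimate the size of the resulting sets.

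\subsection{Radial limits of mock modular forms}
For a mock modular form $F$ on $\G$, let $Q(F)$ be the set of cusps $\gamma\infty$ such that $F_\gamma$ has only positive exponents. Equivalently, $\widehat F|\gamma\to0$ as $y\to\infty$. This set is stable under $\G$.

\begin{proposition}\label{prop_radial}
Let $F$ be a mock modular form with $\widehat F\neq0$. Let $x\in\R$ and $y\to0^+$.
\begin{enumerate}
\item If $x\in Q(F)$, then $F(x+iy)\to-f^*(x)$.
\item If $x=h/k=\gamma\infty\notin Q(F)$ and the least exponent of $F_\gamma$ is $-\kappa\leq0$, then $|F(x+iy)|\sim Cy^{-1/2}e^{2\pi\kappa/(k^2y)}$ for some $C>0$.
\item If $x$ is irrational, then $\limsup y^{1/4}|F(x+iy)|>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x=h/k$ and $\gamma=\sm hbkd$ with $k>0$, we have
\[
|\widehat F(x+iy)|=(ky)^{-\frac12}\left|\big(F_\gamma+(f|\gamma)^*\big)\left(-\frac dk+\frac i{k^2y}\right)\right|.
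\]
Together with Lemma \ref{lem_I}(3), this gives (1) and (2).

For (3), suppose that $y^{1/4}F(x+iy)\to0$. Let $h_j/k_j$ be the convergents of $x$, and put
\[
\gamma_j:=\begin{pmatrix}h_j&\pm h_{j-1}\\k_j&\pm k_{j-1}\end{pmatrix}\in\SL_2(\Z),\qquad
B_j:=\gamma_j^{-1}\begin{pmatrix}1/k_j&xk_j\\0&k_j\end{pmatrix},\qquad p_j:=\gamma_j^{-1}\infty.
\]
Since $|k_jx-h_j|<1/k_{j+1}$ for all $j$, the entries of $B_j$ lie in $[-1,1]$, and so does $p_j$. After passing to a subsequence, $B_j\to B\in\SL_2(\R)$, $p_j\to p\in\R$, and all $\gamma_j$ lie in one coset $\G\gamma$. Write $f_0:=f|\gamma$. By \eqref{eq_Fgamma}, the function $F|\gamma_j$ is a unimodular constant times $F_\gamma+I_{f_0}(p_j;\cdot)$. For each $t>0$, it follows that
\[
\left|\big((F_\gamma+I_{f_0}(p_j;\cdot))|B_j\big)(it)\right|=k_j^{-\frac12}\left|F(x+it/k_j^2)\right|\longrightarrow0.
\]
By Lemma \ref{lem_I}(1), the holomorphic function $F_\gamma+I_{f_0}(p;\cdot)$ vanishes on the geodesic $B(i\R_{>0})$. It therefore vanishes on $\H$.

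Now $|F_\gamma|$ is periodic, whereas \eqref{eq_I} gives $I_{f_0}(p;\tau)\ll|\operatorname{Re}\tau-p|^{-1/2}$. Hence $F_\gamma=0$, and so $I_{f_0}(p;\cdot)=0$. Taking $\tau=p+iy$, we obtain
\[
0=\int_0^\infty\frac{\overline{f_0(p+it)}}{\sqrt{t+y}}\,dt=\int_0^\infty\frac{e^{-uy}}{\sqrt{\pi u}}\int_0^\infty e^{-ut}\,\overline{f_0(p+it)}\,dt\,du\qquad(y>0).
\]
The Laplace transform is injective, so $f_0=0$. Thus $\widehat F|\gamma=0$, a contradiction.
\end{proof}

\subsection{Determining the quantum set of $V_{r,s}$}\label{sec_set}
By \eqref{eq_mod}, it is enough to study each $V_{r,s}$ at $\infty$. Put $H(t):=\frac12(1+\sgn t)$.

\begin{lemma}\label{lem_exp}
Let $r=(\alpha,r_2)$ and $s=(\beta,s_2)$ be admissible, with $\alpha,\beta\in[0,1)$ and $\alpha+\beta\leq1$. Put $\zeta:=e(r_2)$, $\omega:=e(s_2)$, and
\[
\Lambda:=i\,e\left(\frac{r_2+s_2-w_1w_2}2\right),\qquad\rho:=\frac{\alpha+\beta}2-\frac{(\alpha-\beta)^2}2-\frac18.
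\]
Then, as $y\to\infty$,
\begin{equation}\label{eq_exp}
V_{r,s}=\Lambda q^\rho\left(\frac1{(1-\zeta q^\alpha)(1-\omega q^\beta)}+\frac{H(\alpha-\beta-\frac12)}{\omega q^\beta}+\frac{H(\beta-\alpha-\frac12)}{\zeta q^\alpha}+O\big(|q|^{1-\alpha-\beta}\big)\right).
\end{equation}
\end{lemma}

\begin{proof}
In the series defining $\mu$, the term $n=0$ is $(1-\zeta q^\alpha)^{-1}$, and the terms $n\geq1$ contribute $O(|q|)$. The term $n=-m<0$ has order $m(m+1)/2-m\beta-\alpha\geq1-\alpha-\beta$. The infinite product in $\vartheta$ equals $(1-\omega q^\beta)(1+O(|q|^{1-\beta}))$, and the remaining factors multiply to $\Lambda q^\rho$. The two terms involving $H$ come from $\nu=-\frac12$ and $\nu=\frac12$ in the definition of $V_{r,s}$. No other $\nu$ contributes, since $|w_1|<1$.
\end{proof}

\begin{proposition}\label{prop_order}
For every admissible pair, $Q(V_{r,s})=Q_{r,s}$. If $\gamma\infty=h/k\notin Q_{r,s}$, the least exponent of $(V_{r,s})_\gamma$ is exactly $-\kappa(\alpha,\beta)$, where $\alpha,\beta$ are as in \eqref{eq_ab} and
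\[
2\kappa(\alpha,\beta):=\begin{cases}|\alpha+\beta-1|+(\alpha-\beta)^2-\frac34,&|\alpha-\beta|<\frac12,\\[2pt]\left(|\alpha-\beta|-\frac12\right)^2,&|\alpha-\beta|\geq\frac12.\end{cases}
\]
\end{proposition}

\begin{proof}
The first entries of $r\gamma$ and $s\gamma$ are congruent to $\alpha$ and $\beta$. By Lemma \ref{lem_trans}, we may therefore assume that $\gamma=1$, $r_1=\alpha$ and $s_1=\beta$. Both \eqref{eq_Q} and $\kappa$ are unchanged when $r$ and $s$ are exchanged or both negated; for points on the axes, note that $2\kappa(\alpha,0)=(\alpha-\frac12)^2$. So we may also assume that $\beta\leq\alpha$ and $\alpha+\beta\leq1$, and that $\alpha\leq\frac12$ if $\beta=0$. There are three cases.

If $\alpha-\beta<\frac12$, then $\rho=-\kappa$, and $\rho>0$ exactly when $(\alpha,\beta)\in L$. The bracket in \eqref{eq_exp} is bounded. When $\rho\leq0$ we have $\alpha+\beta<\frac12$, so the bracket has a nonzero limit and the least exponent is $\rho$.

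If $\alpha-\beta\geq\frac12$ and $\beta>0$, the second term in the bracket dominates. The least exponent is then $\rho-\beta=-\frac12(\alpha-\beta-\frac12)^2\leq0$.

Finally, if $(\alpha,\beta)=(\frac12,0)$, then $\rho=0$ and the bracket tends to
\[
\frac1{1-\omega}+\frac1{2\omega}=\frac{1+\omega}{2\omega(1-\omega)}.
\]
This vanishes if and only if $\omega=-1$, that is, $2s\equiv0$.
\end{proof}

\begin{remark}
We always have $\kappa\leq\frac18$. If $j$ is the modular invariant, the mock modular form $V_{r,s}+j'/\eta^3$ therefore has a pole at every cusp. It has the same shadow as $V_{r,s}$, but by Proposition \ref{prop_radial} it has no finite radial limit.
\end{remark}

\subsection{Proof of Theorem \ref{thm_density}}
Let $X=(h,k)$ be a uniformly random primitive vector modulo $N$, so that $(\alpha,\beta)\equiv(r\cdot X,s\cdot X)$ is a random point of $(\R/\Z)^2$. Write $\|\cdot\|$ for the distance to the nearest integer. The lower bounds rest on an exact mean value.

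\begin{lemma}\label{lem_mean}
Let $t\in\frac1N\Z^2$ have order $n$. The distribution of $t\cdot X$ modulo $1$ depends only on $n$, and $\E\,e(t\cdot X)\to0$ as $n\to\infty$. Moreover, $\E\|t\cdot X\|$ equals $0$ if $n=1$, equals $\frac13$ if $n=2$, and equals $\frac14$ if $n\geq3$.
\end{lemma}

\begin{proof}
The group $\SL_2(\Z)$ acts transitively on the points of order $n$ in $(\Q/\Z)^2$. Hence $t\cdot X$ is distributed like the first coordinate $z_1$ of a random such point $z$. By M\"obius inversion, the sum of $e(z_1)$ over these points is $0$ or $\pm1$, which gives the limit. Let $S(n)$ be the sum of $\|z_1\|-\frac14$ over the same points. Then
\[
\sum_{d\mid n}S(d)=n\sum_{j\bmod n}\|j/n\|-\frac{n^2}4=\left\lfloor\frac{n^2}4\right\rfloor-\frac{n^2}4,
\]
which is $-\frac14$ for odd $n$ and $0$ for even $n$. Thus $S(1)=-\frac14$, $S(2)=\frac14$, and $S(n)=0$ for $n\geq3$.
\end{proof}

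Each point of the torus with $\alpha-\beta\not\equiv\frac12$ can be written uniquely as $(\sigma+\frac D2,\sigma-\frac D2)$, with $|D|<\frac12$ and $\sigma\in\R/\Z$. In these coordinates,
\begin{equation}\label{eq_L}
L=\left\{\|\sigma\|>\tfrac18+\tfrac12D^2\right\}.
\end{equation}
For fixed $D$ this is an open arc of length $\frac34-D^2$, so $L$ has area $\frac23$.

\begin{proof}[Proof of part \textnormal{(i)}]
First let $(r,s)$ be proper, and put
\[
\Phi:=\|\alpha\|+\|\beta\|-\tfrac12\|\alpha-\beta\|-\tfrac14.
\]
We claim that $\Phi\leq0$ outside $L$. If $\alpha-\beta\equiv\frac12$, then $\Phi=0$. At any other point outside $L$, \eqref{eq_L} gives
\[
\|\alpha\|+\|\beta\|\leq\max(2\|\sigma\|,|D|)\leq\tfrac14+D^2\leq\tfrac14+\tfrac12|D|,
\]
as claimed. Also $\Phi\leq\frac34$ everywhere. By Lemma \ref{lem_mean}, $\E\Phi\geq\frac14+\frac14-\frac18-\frac14=\frac18$. Hence $\frac34\delta\geq\frac18$, so $\delta\geq\frac16$.

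Now let $w$ have order two. If $2r\equiv0$, then \eqref{eq_Q} always holds. If $2r\equiv w$, then $s\equiv-r$ has order four, and \eqref{eq_Q} holds exactly when $\alpha=\frac12$. This happens for 2 of the 12 primitive vectors modulo 4, so $\delta=\frac16$.

In the remaining case, let $Z$ be the event $w\cdot X\in\Z$, which has probability $\frac13$. For $t\not\equiv0,w$, the sum $\|t\cdot X\|+\|(t-w)\cdot X\|$ has mean at least $\frac12$. It equals $\frac12$ off $Z$ and $2\|t\cdot X\|$ on $Z$. So $\|t\cdot X\|$ has conditional mean at least $\frac14$ on $Z$. Taking $t=r$ and $t=2r$, we find that
\[
\|\alpha\|+\tfrac12\|2\alpha\|=\min\left(2\|\alpha\|,\tfrac12\right)
\]
has conditional mean at least $\frac38$. Therefore $\|\alpha\|>\frac18$ on at least half of $Z$. Since $\alpha=\beta$ on $Z$, these points lie in $L$, and $\delta\geq\frac16$.
\end{proof}

\begin{proof}[Proof of parts \textnormal{(ii)} and \textnormal{(iii)}]
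The Fourier coefficients of the distribution of $(\alpha,\beta)$ are the numbers $\E\,e((ar+bs)\cdot X)$. In (iii), the order of $ar+bs$ tends to infinity for each $(a,b)\neq0$. By Lemma \ref{lem_mean}, the distribution tends to Lebesgue measure. The boundary of $L$ is a null set containing the two extra points in \eqref{eq_Q}, so $\delta\to\frac23$.

For $r=-s=(\frac1N,0)$, condition \eqref{eq_Q} reads $\frac14<\alpha<\frac34$, and the same lemma gives $\delta\to\frac12$. It remains to show that every sequence of proper pairs with $N\to\infty$ has a subsequence on which $\liminf\delta\geq\frac12$.

Pass to a subsequence on which the order of each $ar+bs$ is eventually constant or tends to infinity. The $(a,b)$ of the first kind form a subgroup $K$ with $\Z^2/K$ torsion-free, and $K\neq\Z^2$ because $N\to\infty$. If $K=0$, then (iii) applies. Otherwise $K=\Z(a,b)$ with $\gcd(a,b)=1$. Let $n$ be the eventual order of $ar+bs$, and let $c\in\R/\Z$ have the distribution attached to $n$ in Lemma \ref{lem_mean}. Comparing Fourier coefficients, we see that $(\alpha,\beta)$ tends in distribution to a uniform point of the random circle $a\alpha+b\beta\equiv c$. Let $\lambda(c)$ be the proportion of this circle lying in $L$. As $L$ is open in the torus, it suffices to prove that $\E\lambda(c)\geq\frac12$. The circle has the equation
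\[
(a+b)\sigma+\tfrac12(a-b)D\equiv c.
\]

\smallskip\noindent{\bf Case $a+b=0$.} Here $n\neq2$, since the pairs are proper. We have $\lambda(c)=\frac34-\|c\|^2$ for $c\not\equiv\frac12$, and $\lambda(\frac12)=0$. In all cases $\lambda(c)\geq\frac34-\frac32\|c\|+\frac12\|2c\|$. By Lemma \ref{lem_mean}, the right side has mean at least $\frac12$.

\smallskip\noindent{\bf Case $u:=|a+b|\geq2$.} On the circle, $D$ is uniform, and above each $D$ lie $u$ equally spaced values of $\sigma$. The arc \eqref{eq_L} is longer than $\frac12$, so it contains at least $\lfloor u/2\rfloor$ of them. For $|D|\leq\frac14$ it is longer than $\frac23$, so it contains at least $\lfloor2u/3\rfloor\geq\lceil u/2\rceil$ of them. Hence $\lambda(c)\geq\frac12$ for every $c$.

\smallskip\noindent{\bf Case $|a+b|=1$.} After changes of sign, the circle is $\sigma=c+vD/2$, where $v:=|a-b|$ is odd. Thus $\sigma$ makes $(v-1)/2$ full turns, and one half turn centered at $c':=c+(v-1)/4$. Since $L$ contains all points with $\|\sigma\|\geq\frac14$, we have
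\[
\lambda(c)\geq\frac{v-1}{2v}+\frac{2\|c'\|}v.
\]
Here $\|c'\|$ equals $\|c\|$ or $\frac12-\|c\|$, according to $v$ modulo 4. This settles $n\geq3$. It also settles $v=1$, because then $ar+bs$ is $\pm r$ or $\pm s$, and so $n\geq2$.

We are left with $v\geq3$ and $n\leq2$, so that $c\in\{0,\frac12\}$. By symmetry we may take $D\geq0$. Divide $[0,\frac12)$ into $v$ equal intervals $J_1,\dots,J_v$. On each, $\|\sigma\|$ runs linearly through $[0,\frac14]$ or through $[\frac14,\frac12]$, and we call the interval low or high accordingly. At least $(v-1)/2$ intervals are high, and these lie in $L$. By \eqref{eq_L}, a proportion at least $\frac12-\frac{j^2}{2v^2}$ of a low interval $J_j$ lies in $L$.

If $v\geq5$, then either $J_1,J_4$ or $J_2,J_3$ are low. Their two proportions add up to at least $1-\frac{17}{50}>\frac12$, so $\lambda(c)>\frac12$. If $v=3$, then $\lambda(0)\geq\frac23$ and $\lambda(\frac12)\geq\frac13(1+\frac5{18})=\frac{23}{54}$. The mean is then at least $\frac23$ for $n=1$, and at least $\frac13\cdot\frac23+\frac23\cdot\frac{23}{54}=\frac{41}{81}>\frac12$ for $n=2$.
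\end{proof}

\section{Quantum modularity of the $V_{r,s}$}

In this section we prove Theorem \ref{thm_quantum}. The maximality of the group comes from the following lemma.

\begin{lemma}\label{lem_unbounded}
Let $f\neq0$ be a cusp form on $\G$ as in Section \ref{sec_period}, and let $x_0\in\Q$. Then $f^*$ is unbounded on $J\cap\G x_0$ for every open interval $J$.
\end{lemma}

\begin{proof}
Suppose that $f^*$ is bounded there, and fix a rational $p\neq x_0$. As $\G$ has finite index, it contains a parabolic element $P$ fixing $p$, and an element $M$ with $Mp\in J$. Put $\gamma_j:=MP^j$, with bottom row $(c_j,d_j)$. Then $\gamma_jx_0\to Mp$ and $\gamma_j^{-1}\infty\to p$. The rationals $\gamma_jx_0$ are distinct, so their denominators tend to infinity, and hence $|c_jx_0+d_j|\to\infty$. By \eqref{eq_cocycle},
\[
\left|f^*(x_0)-I_f(\gamma_j^{-1}\infty;x_0)\right|=|c_jx_0+d_j|^{-\frac12}|f^*(\gamma_jx_0)|\longrightarrow0.
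\]
Lemma \ref{lem_I}(1) now gives $I_f(p;x_0)=f^*(x_0)$ for all rational $p\neq x_0$, and then for all real $p\neq x_0$. By the reflection principle, the antiholomorphic function $I_f(\cdot\,;x_0)$ is constant on $\H$. Differentiating gives $f=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_quantum}(i)}
If $r$ and $s$ are distinct points of order two, then \eqref{eq_ell} gives $V_{r,s}=V_{-r,-s}=\chi(w,-2w)V_{r,s}=-V_{r,s}$, so $V_{r,s}=0$. In all other cases $\widehat V_{r,s}\neq0$. For proper pairs this follows from Lemma \ref{lem_g}. For the other improper pairs it follows from Proposition \ref{prop_order}, because a fraction with $\alpha-\beta\equiv\frac12$ lies outside $Q_{r,s}$.

Propositions \ref{prop_radial} and \ref{prop_order} now give the claim for $x\notin Q_{r,s}$, and show that
\begin{equation}\label{eq_value}
V_{r,s}(x)=-\theta_w^*(x)\qquad(x\in Q_{r,s}\cap\Q).
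\end{equation}
To evaluate this at $x=h/k$, put $a(\nu):=c_w(\nu)e(-x(\nu+w_1)^2/2)$. Since $h+k+hk$ is odd, we have $a(\nu+k)=-e(-w_1h-w_2k)a(\nu)$. Thus $a$ has period $2Nk$. By \eqref{eq_star},
\[
\theta_w^*(x+iy)=\frac i2\sum_\nu\sgn(\nu+w_1)\,a(\nu)\,\phi\left(|\nu+w_1|\sqrt y\right),\qquad\phi(t):=e^{\pi t^2}\operatorname{erfc}(\sqrt{2\pi}\,t).
\]
The function $\phi$ and its derivatives decay rapidly on $[0,\infty)$, and $\phi(0)=1$. Fix a class of $\nu$ modulo $2Nk$, and put $b:=\{(\nu+w_1)/(2Nk)\}$ and $t:=2Nk\sqrt y$. If $b=0$, the terms in this class cancel in pairs. Otherwise they contribute $\frac i2a(\nu)$ times
\[
\sum_{j\geq0}\big(\phi((j+b)t)-\phi((j+1-b)t)\big)\longrightarrow(2b-1)\int_0^\infty\phi'(u)\,du=-2(\!(b)\!).
\]
Summing over the classes and using \eqref{eq_value} gives the stated formula. \qed

\subsection{Proof of Theorem \ref{thm_quantum}(ii) and (iii)}
For $\gamma\in\G_w$, Lemma \ref{lem_trans} gives $\theta_w|\gamma=\overline{\varepsilon_w(\gamma)}\,\theta_w$. Hence \eqref{eq_cocycle} becomes
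\[
\theta_w^*-\varepsilon_w(\gamma)^{-1}\theta_w^*|\gamma=I_{\theta_w}(-d/c;\cdot).
\]
With \eqref{eq_value} and Lemma \ref{lem_I}(2), this proves (ii) at rational points. For $\gamma\in A_{r,s}$, subtracting it from $\widehat V_{r,s}-\varepsilon_w(\gamma)^{-1}\widehat V_{r,s}|\gamma=0$ proves (ii) on $\H$. Such a $\gamma$ also preserves $Q(V_{r,s})=Q_{r,s}$, so $A_{r,s}\subseteq G_{r,s}$.

For (iii), put $f:=\theta_w-\overline\epsilon\,\psi(\gamma)^3\theta_{w\gamma}$. This is a cusp form on $\G(2N^2)$, and it is nonzero by Lemma \ref{lem_g}. By \eqref{eq_cocycle}, \eqref{eq_mod} and \eqref{eq_value},
\[
V_{r,s}(x)-\epsilon(cx+d)^{-\frac12}V_{r,s}(\gamma x)=-f^*(x)-\epsilon I_{\theta_w|\gamma}(\gamma^{-1}\infty;x).
\]
The last term is continuous on $\R$. The nonempty set $Q_{r,s}\cap\gamma^{-1}Q_{r,s}$ is a union of $\G(2N^2)$-orbits, so Lemma \ref{lem_unbounded}, applied to a bounded subinterval of $J$, proves (iii).

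Finally, a subgroup of $\SL_2(\Z)$ for which $V_{r,s}$ is quantum modular on $Q_{r,s}\cap\Q$ must preserve $Q_{r,s}$, by (i). It then lies in $\G_w$, by (iii), and so it lies in $G_{r,s}$. \qed

\section{Corollaries}

In this section we prove Corollary \ref{cor_catalog}. For $n=1,\dots,8$, let $j_n=6,6,4,4,3,3,2,2$, respectively. Put $s=(j_n/12,0)$ for odd $n$, and $s=(j_n/12,-\frac12)$ for even $n$. The expressions in terms of $\mu$ in the Appendix of \cite{FGKST} show that, for $m=1,2,3,5,6$, the form $V_{mn}$ is a nonzero constant multiple of $V_{s+w,s}$, where
\[
w=(-\tfrac14,\tfrac12),\quad(-\tfrac14,0),\quad(-\tfrac16,\tfrac12),\quad(-\tfrac13,\tfrac12),\quad(-\tfrac16,0),
\]
respectively. They also show that $V_{4n}=i\big(V_{s-(5/12,0),\,s}+V_{s-(1/12,0),\,s}\big)$.

\begin{proof}[Proof of Corollary \ref{cor_catalog}]
By \cite[Theorem 1.1]{FGKST}, each $V_{mn}$ is a mock modular form on $A_{mn}$ with nonzero shadow. By Proposition \ref{prop_radial} and Lemma \ref{lem_I}, it has radial limits exactly on $Q(V_{mn})\cap\Q$, and these are quantum modular for $A_{mn}$. It remains to compute $Q_{mn}:=Q(V_{mn})$.

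For integers $0\leq A,B\leq11$, the definition of $L$ gives
\begin{equation}\label{eq_grid}
\left(\tfrac A{12},\tfrac B{12}\right)\in L\iff AB\neq0,\quad|A-B|\leq5,\quad4\leq A+B\leq20.
\end{equation}
For $m\neq4$, Table \ref{tab_sets} follows from Proposition \ref{prop_order} by inserting $h=0,\dots,6$ and the possible parities of $k$ into \eqref{eq_Q} and \eqref{eq_grid}.

For $m=4$, the singularities of the two summands can cancel. Let $\gamma=\sm hbkd$, with the sign chosen so that $h\equiv0,1,\dots,6\pmod{12}$. Index the summands by $p=5,1$. At $\gamma\infty$ they have a common $\beta$ and a common $\omega=(-1)^{(n+1)d}e(j_nb/12)$, while
\[
\alpha_p=\beta-\frac{ph}{12}+\ell_p,\qquad\ell_p:=\left\lceil\frac{ph}{12}-\beta\right\rceil,\qquad\zeta_p=\omega\,e\left(-\frac{pb}{12}\right).
\]
Proposition \ref{prop_order} decides whether $h/k\in Q_{4n}$, unless both summands fail \eqref{eq_Q} with the same value of $\kappa$. Table \ref{tab_cancel} lists all such cases.

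To compare the leading coefficients, we shift $r$ by $(\ell_p,0)$ using \eqref{eq_ell}, and apply Lemma \ref{lem_exp}. Up to a factor independent of $p$, the constant in front of $q^\rho$ in \eqref{eq_exp} becomes
\[
(-1)^{\ell_p}e\left(-\frac{pb}{12}\left(\frac12-\ell_p+\frac{ph}{24}\right)\right).
\]
The quotient of these constants for $p=5$ and $p=1$ is
\[
(-1)^{\ell_5-\ell_1}e\left(\frac{b(5\ell_5-\ell_1-h-2)}{12}\right),
\]
which is unchanged when $h$ is shifted by 12. Multiplying by the quotient of the leading coefficients of the brackets in \eqref{eq_exp} gives the fourth column of Table \ref{tab_cancel}.

The leading terms cancel exactly when this ratio is $-1$. In the first row, this is equivalent to $\omega=e(b/4)$. The last column then follows from the formula for $\omega$ and from $hd-bk=1$. In particular, $b$ is prime to $h$, so $\zeta_1\neq\zeta_5$ when $3\mid h$. Whenever cancellation occurs, the points $12(\alpha_p,\beta)$ are among
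\[
(0,0),\quad(9,2),\quad(1,2),\quad(2,0),\quad(10,0),\quad(6,0).
\]
At each of these, \eqref{eq_exp} shows that all exponents after the leading one are positive. So the cusp lies in $Q_{4n}$, and this completes Table \ref{tab_sets}. The last assertions of the corollary follow by comparing the table with the list of the sets $S_{mn}$ in \cite[Section 4.3]{FGKST}.
\end{proof}

\section*{Appendix}

In Table \ref{tab_sets}, an entry $j$ stands for the reduced fractions $h/k$ with $h\equiv\pm j\pmod{12}$. In both tables, a subscript $e$ or $o$ restricts to even or odd $k$. A dagger marks the 19 pairs with $S_{mn}\not\subseteq Q_{mn}$.

\begin{table}[h!]
\caption{The maximal quantum sets $Q_{mn}$.}\label{tab_sets}
\footnotesize
\[
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3pt}
\begin{array}{|c|l|l|l|l|l|l|}
\hline
n\backslash m&1&2&3&4&5&6\\\hline
1&0,1,3,4,5&1,2,3,5,6&0,1,3_o,5,6&1,2,3,5,6&0,1,3_e,5,6&1,5\\\hline
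2&1_e,2,3_e,5_e,6&0,1_e,3_e,4,5_e&1_e,2,4,5_e&0,1_e,2,3_e,4,5_e&1_e,2,3,4,5_e&0,1_e,2,3_o,4,5_e,6\\\hline
3&1,2,5&1,4,5&1,2,4,5&2,5,6\ \dagger&1_o,2,4,5_o\ \dagger&1,2,4,5\\\hline
4&1_e,2,3_o,5,6\ \dagger&0,1,3_o,4,5_e\ \dagger&1_e,2,3_o,4,5_e\ \dagger&0,1_o,3_o,5_e\ \dagger&\text{---}&0,1,5,6\\\hline
5&1_o,2,3_o,5_o,6&\text{---}&1,2,3_o,5_e\ \dagger&0,2,3\ \dagger&1_o,2,3_e,5\ \dagger&1,2,5,6\\\hline
6&\text{---}&0,1_o,3_o,4,5_o&1_e,3_o,4,5\ \dagger&0,1_o,3_e,4,5_o,6\ \dagger&1_o,3_e,4,5\ \dagger&0,1,4,5\\\hline
7&1_o,2,3,5_e\ \dagger&3,4,5\ \dagger&1_o,2,3,4,5_o&1,2,3,5,6&1_o,2,3_e,4,5_o\ \dagger&\text{---}\\\hline
8&1_o,2,3_e,5,6\ \dagger&0,1_o,3_e,4,5\ \dagger&\text{---}&0,1_o,3_e,5_e\ \dagger&1_o,2,3_e,4,5_o\ \dagger&0,1_o,2,3_e,4,5_o,6\\\hline
\end{array}
\]
\end{table}

\begin{table}[h!]
\caption{Cusps where the two summands of $V_{4n}$ have singularities of equal order.}\label{tab_cancel}
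\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
h\bmod12&12(\alpha_5,\alpha_1,\beta)&n&\text{ratio of leading coefficients}&\text{cancels for}\\\hline
0&(0,0,0)&1,3,5,7&e(-b/6)(1-\zeta_1)/(1-\zeta_5)&n=5\\\hline
1&(9,1,2)&7,8_e&-e(b/6)/\omega&n=7\\\hline
2&(2,10,0)&1,6&\omega&n=1\\\hline
3&(9,9,0)&2_o,3,4_e,8_o&-e(b/3)&\text{none}\\\hline
3&(0,0,3)&6_o&-(1-\zeta_1)/(1-\zeta_5)&\text{none}\\\hline
4&(4,8,0)&1,5&-e(b/4)\,\omega&\text{none}\\\hline
5&(1,9,2)&4_o&-e(b/6)\,\omega&\text{none}\\\hline
6&(6,6,0)&3,6,7&-1&n=3,6,7\\\hline
6&(0,0,6)&2,4,5,8&-\frac{(1+\zeta_5)(1-\zeta_1)}{(1-\zeta_5)(1+\zeta_1)}&\text{none}\\\hline
\end{array}
\]
\end{table}

\clearpage
\end{document}
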